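\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}

\begin{document}
\title{Curvature and Self-Contact of Ideal Shapes of Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot or link in $\R^n$ is relatively extremal if it minimizes ropelength locally in the $C^1$ topology. Normalize its thickness to be $1$, so that its curvature is at most $1$. We prove that such a link consists of unit circles as soon as its curvature exceeds $1/\sqrt2$ almost everywhere, and that no smaller constant works in all dimensions. In particular, the round circle is the only relatively extremal knot whose curvature is almost everywhere maximal. We also prove, in every dimension, that each arc of total curvature at least $5\pi$ contains an end point of a double critical segment of length $2$. No regularity beyond $C^{1,1}$ is assumed.
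\end{abstract}
\maketitle

\section{Introduction}

This article concerns the two constraints which shape a tight knot: the rope cannot bend too sharply, and it cannot pass through itself. A link $K\subset\R^n$, $n\ge2$, will be a finite union of disjoint simple closed $C^{1,1}$ curves, and a knot is a connected link. The thickness $i(K)$ is the normal injectivity radius, and the ropelength is $\ell_e(K)=\ell(K)/i(K)$, where $\ell$ is the total length. Following Durumeric [D2], we call $K$ \emph{relatively extremal} if it is a local minimum of $\ell_e$ in the $C^1$ topology. Ideal knots, which minimize $\ell_e$ in a knot class, are the main examples. They exist in every tame class, see [CKS] and [D2].

Let $\gamma$ parametrize $K$ by arclength, and let $MDC(K)$ be the least length of a segment normal to $K$ at both ends. The two constraints are separated by the following formula.

\medskip
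\textbf{THICKNESS FORMULA} ([LSDR], [CKS] in $\R^3$; [D1], [D2] in $\R^n$)
\[
i(K)=\min\{\|\gamma''\|_\infty^{-1},\ \tfrac12MDC(K)\}.
\]

We normalize $i(K)=1$. The end points of the segments of length $2$ which are normal to $K$ at both ends are called \emph{contact points}.

Gonzalez and Maddocks [GM] found that a smooth ideal knot is straight wherever neither constraint is active. The main theorem of [D2] says that a relatively extremal knot in $\R^n$ either has constant maximal generalized curvature or has a contact point. Here the generalized curvature at $s$ is the essential upper limit of $|\gamma''|$ at $s$. In [D3], Durumeric obtained a contact point in the constant curvature case as well, for certain dimensions including $n=3$, by using the work of Sussmann [Su] on shortest curves of bounded curvature. Schuricht and von der Mosel [SM] derived an Euler--Lagrange equation for ideal knots on which the curvature constraint is inactive. Cantarella, Fu, Kusner and Sullivan [CFKS] treated both constraints in $\R^3$. Under the additional hypothesis of ``regulated kinks'', they classified the contact-free arcs of critical curves and showed that a closed critical curve has a contact point. These results do not decide whether the exceptional case of [D2] occurs, and they do not say how far a knot can turn between two contacts.

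\medskip
\textbf{Question.} Can a relatively extremal knot other than the circle have maximal, or nearly maximal, curvature throughout? Where, and how often, must its tube touch itself?
\medskip

We answer the first question with a sharp constant. Below, $|A|$ denotes Lebesgue measure.

\begin{theorem}\label{t1}
a. Let $K$ be a relatively extremal link of thickness $1$ in $\R^n$, and let $A=\{s:\gamma''(s)\text{ exists and }|\gamma''(s)|<1\}$. Then either every component of $K$ is a circle of radius $1$, or
\[
|A|>0\qquad\text{and}\qquad \frac1{|A|}\int_A|\gamma''|^2\,ds\le\frac12 .
\]
In particular, if $|\gamma''|>1/\sqrt2$ almost everywhere, then $K$ is a union of unit circles.

b. For every even $n\ge6$ there is a relatively extremal link of thickness $1$ in $\R^n$ with $|\gamma''|\equiv1/\sqrt2$. Thus the constants in (a) cannot be lowered.
\end{theorem}

The next theorem replaces the single contact point of [D2] and [D3] by one on every sufficiently curved arc. A \emph{CLC curve} is a $C^1$ concatenation of an arc of a unit circle, a line segment and another arc of a unit circle. Any of the three pieces may be absent.

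\begin{theorem}\label{t2}
Let $K$ be a relatively extremal link of thickness $1$ in $\R^n$. Every component of $K$ has a contact point, and every open arc of $K$ without contact points is one of the following:

i. a CLC curve whose circular parts have length at most $\pi$ each;

ii. an analytic curve of length less than $5\pi$ in a three-dimensional affine subspace, with curvature $1$ and nowhere vanishing torsion.

Consequently $i(K)=\frac12MDC(K)$, and every arc of $K$ of total curvature at least $5\pi$ contains a contact point.
\end{theorem}

For knots, both conclusions can be made quantitative in terms of ropelength.

\begin{theorem}\label{t3}
There is an absolute constant $c>0$ such that the following hold for every $n$ and every relatively extremal knot $K\subset\R^n$ of thickness $1$ and length $L$.

i. If $K$ is not a round circle, then $\int|\gamma''|^2ds\le(1-c)L$.

ii. If $K$ contains no line segment, in particular if it has constant generalized curvature, then its contact points form a set of measure at least $cL$.

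iii. In all cases, $K$ has at least $\sqrt{L/21}$ contact points.
\end{theorem}

Thus, in the very case excepted in [D2], the contact points fill a definite proportion of the knot.

Our tools overlap with earlier work as follows. Proposition \ref{balance} is a form of the balance equation of [CFKS]. The index set for the curvature constraint, the kink tension $\varphi$ and the virtual tangent $V$ are theirs. We include a proof because we need the equation in $\R^n$ and without regulated kinks. Moving a knot along its principal normal and rescaling is the idea of [D3, Proposition 5], where it is applied to $C^4$ curves without contacts. Proposition \ref{scalar} uses a finite difference version of this variation, and its main point is the effect on the contacts. The two shapes of arcs in Theorem \ref{t2} are known from [Su], [CFKS] and, in all dimensions, Moser [Mo]. What we add is the length bound, which comes from the second variation.

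Several questions remain open. The Hopf link of [CKS] has curvature $1/2$, so the best constant for links in $\R^3$ lies between $1/2$ and $1/\sqrt2$. We do not determine it, nor the best constant for knots. We do not claim that $5\pi$ is optimal. We also do not decide whether the contact set is always infinite, or whether the set $A$ of a non-round knot can be so scattered that the generalized curvature is identically $1$.

Section 2 collects the elementary facts about contacts. Theorem \ref{t1} is proved in Section 3, and Theorems \ref{t2} and \ref{t3} in Section 4.

\section{Basic Definitions and Contact Pairs}

Throughout, $\gamma:M\to\R^n$ is an arclength parametrization of a link $K$ of thickness $1$ and length $L$, where $M$ is a finite union of circles. We write $T=\gamma'$, and $k=\gamma''$ on the set $D$ of full measure where this derivative exists. By the Thickness Formula, $|k|\le1$ and $MDC(K)\ge2$. The intrinsic distance on $M$ is denoted by $d$, with $d=\infty$ between different components. A component is called \emph{round} if it is a circle of radius $1$. Unmarked integrals are taken over $M$ with respect to arclength.

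\begin{definition}
A pair $(s,t)$ with $s\ne t$ is \emph{double critical} if $\gamma(t)-\gamma(s)$ is normal to $T(s)$ and $T(t)$. It is a \emph{contact pair} if also $|\gamma(t)-\gamma(s)|=2$. The set of contact pairs is denoted by $S$, and its projection to $M$ by $I_c$. On $S$ we define the unit vector
\[
u=u(s,t)=\tfrac12(\gamma(t)-\gamma(s)).
\]
Let $S_0\subset S$ consist of the diameters of the round components, and let $S_1=S-S_0$.
\end{definition}

\begin{definition}
For $h>0$, let $k_h(s)=h^{-2}(\gamma(s+h)+\gamma(s-h)-2\gamma(s))$. This is a weighted average of $k$ over $[s-h,s+h]$. Hence $|k_h|\le1$, and $k_h\to k$ almost everywhere as $h\to0$.
\end{definition}

The first lemma is standard. Its part (a) uses only $|k|\le1$, and it implies that $S$ is compact.

\begin{lemma}\label{chord}
a. A double critical pair has $d(s,t)\ge\pi$. An arc of length $\pi$ joining such a pair is a unit semicircle.

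b. For all $s,t\in M$, one has $|\gamma(t)-\gamma(s)|\ge2\sin\big(\tfrac12\min\{d(s,t),\pi\}\big)$.

c. Every component has length at least $2\pi$. A component is round if it has length $2\pi$, or if it contains an arc of a unit circle of length greater than $\pi$.
\end{lemma}

\begin{proof}
We have $T(r)\cdot T(r')\ge\cos(r-r')$ for $|r-r'|\le\pi$. If $0<t-s\le\pi$, it follows that $T(s)\cdot(\gamma(t)-\gamma(s))\ge\sin(t-s)$. The left side can vanish only if $t-s=\pi$ and $T$ traverses a great semicircle at unit speed. This proves (a).

Using $T(\frac{s+t}2)$ in place of $T(s)$ gives (b) for $d\le\pi$. If the minimum of $|\gamma(t)-\gamma(s)|$ over $\{d\ge\pi\}$ were less than $2$, it would be attained in the open set $\{d>\pi\}$, and hence at a double critical pair. This contradicts $MDC(K)\ge2$.

Applying (a) to a farthest pair of points of a component shows that its length $L_0$ is at least $2\pi$, with equality only if it is round. An arc of a unit circle of length $\pi+\varepsilon$ has a chord shorter than $2$, so (b) gives $L_0-\pi-\varepsilon<\pi$. Let $\varepsilon\to0$.
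\end{proof}

The constant $\frac12$ of Theorem \ref{t1} comes from the next lemma.

\begin{lemma}\label{half}
Let $(s,t)\in S_1$.

a. If $s\in D$, then $u\cdot k(s)\le\frac12$.

b. $\limsup_{h\to0}\,u\cdot(k_h(s)-k_h(t))\le1$.
\end{lemma}

\begin{proof}
If $d(s+r,t)\ge\pi$, then $|\gamma(s+r)-\gamma(t)|\ge2$ by Lemma \ref{chord}(b). Squaring gives
\begin{equation}\label{ball}
u\cdot(\gamma(s+r)-\gamma(s))\le\tfrac14|\gamma(s+r)-\gamma(s)|^2\le\tfrac14r^2 .
\end{equation}
If $d(s,t)>\pi$, this holds for all small $r$ of either sign, and likewise at $t$ with $-u$ in place of $u$. Both claims follow.

Otherwise we may orient the component so that $t=s+\pi$. By Lemma \ref{chord}, $T(t)=-T(s)$ and the component is longer than $2\pi$. So (\ref{ball}) holds for small $r<0$, which gives (a) by Taylor's formula and $u\cdot T(s)=0$. For (b), put $w=\gamma(t+h)-\gamma(s-h)-2u$. Then $|w|\le h^2$, since $T(t)=-T(s)$. Also $|2u+w|\ge2$ for small $h$, by Lemma \ref{chord}(b). Hence $-u\cdot w\le h^4/4$, and
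\begin{align*}
h^2\,u\cdot(k_h(s)-k_h(t))&=u\cdot(\gamma(s+h)-\gamma(s))-u\cdot(\gamma(t-h)-\gamma(t))-u\cdot w\\
&\le\tfrac12h^2+\tfrac12h^2+\tfrac14h^4 .\qedhere
\end{align*}
\end{proof}

\section{Curvature of Relatively Extremal Links in $\R^n$}

From now on $K$ is relatively extremal. Given a finite positive measure $\mu$ on $S$, we denote by $m$ and $\Omega$ the images of $\mu$ and $u\mu$ under $(s,t)\mapsto s$. Both are supported in $I_c$, and $|\Omega|\le m$. If $\mu$ is symmetric in $s$ and $t$, then for continuous $\xi:M\to\R^n$,
\begin{equation}\label{sym}
\int\xi\cdot d\Omega=\frac12\int_Su\cdot(\xi(s)-\xi(t))\,d\mu .
\end{equation}

\begin{proposition}[compare {[CFKS]}]\label{balance}
There are a symmetric finite measure $\mu\ge0$ on $S$ and a Lipschitz function $\varphi\ge0$ on $M$ with the following properties.

i. $|k|=1$ almost everywhere on $U=\{\varphi>0\}$, and $\varphi k$ agrees almost everywhere with a Lipschitz map $\Phi$.

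ii. $V=(1-2\varphi)T-\Phi'$ has bounded variation, and $V'=\Omega$ as distributions.

iii. $V\cdot T=1-\varphi$ almost everywhere, and $\int\varphi+\mu(S)=L$.
\end{proposition}

\begin{proof}
Let $P$ be the set of points $(s,v)$ with $|v|=1$ in the closure of the graph of $k:D\to\R^n$. Note that $v\cdot T(s)=0$ on $P$. The disjoint union $Y=P\sqcup S$ is compact, and it is nonempty by the Thickness Formula. For smooth $\xi:M\to\R^n$, put $a(\xi)=\frac1L\int T\cdot\xi'$ and define $F\xi\in C(Y)$ by
\[
F\xi(s,v)=2T(s)\cdot\xi'(s)-v\cdot\xi''(s),\qquad F\xi(s,t)=\tfrac12u\cdot(\xi(t)-\xi(s)).
\]

\textbf{Step 1.} We show that $\min_YF\xi\le a(\xi)$. Suppose that $\min_YF\xi>b>a(\xi)$, and let $\gamma_\varepsilon=\gamma+\varepsilon\xi$. Its length is $L(1+\varepsilon a(\xi))+O(\varepsilon^2)$. To contradict relative extremality, it suffices to show that its thickness is at least $1+b\varepsilon$ for small $\varepsilon>0$.

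On $D$, the squared curvature of $\gamma_\varepsilon$ is at most
\[
|\gamma_\varepsilon''|^2|\gamma_\varepsilon'|^{-4}=|k|^2+2\varepsilon\big(k\cdot\xi''-2|k|^2\,T\cdot\xi'\big)+O(\varepsilon^2).
\]
Suppose that this exceeds $(1+b\varepsilon_j)^{-2}$ at points $s_j$, with $\varepsilon_j\to0$. Then a subsequence of $(s_j,k(s_j))$ converges to a point of $P$ where $F\xi\le b$, which is impossible.

Suppose next that $\gamma_{\varepsilon_j}$ has a double critical pair $(s_j,t_j)$ whose chord is shorter than $2(1+b\varepsilon_j)$. Lemma \ref{chord}(a), rescaled and applied to $\gamma_{\varepsilon_j}$, gives $d(s_j,t_j)\ge\pi-O(\varepsilon_j)$. By Lemma \ref{chord}(b), $|\gamma(t_j)-\gamma(s_j)|\ge2-O(\varepsilon_j^2)$. A subsequence of the pairs therefore converges to some $(s,t)\in S$, and along it
\[
|\gamma_{\varepsilon_j}(t_j)-\gamma_{\varepsilon_j}(s_j)|\ge2+2\varepsilon_jF\xi(s,t)-o(\varepsilon_j).
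\]
Again $F\xi\le b$ at a point of $Y$. The Thickness Formula completes Step 1.

\textbf{Step 2.} The functions $F\xi-a(\xi)$ form a linear subspace of $C(Y)$ which misses the open cone of positive functions. By the Hahn--Banach and Riesz theorems, it is annihilated by a positive measure of mass $L$. Let $\lambda$ and $\mu$ be its parts on $P$ and $S$. Since $F\xi$ is symmetric on $S$, we may take $\mu$ symmetric. Let $\varphi$ and $\Phi$, for now only measures, be the projections of $\lambda$ and $v\lambda$ to $M$. Then $|\Phi|\le\varphi$, $T\cdot\Phi=0$, $\varphi(M)+\mu(S)=L$, and
\[
\int T\cdot\xi'=2\int T\cdot\xi'\,d\varphi-\int\xi''\cdot d\Phi-\int\xi\cdot d\Omega .
\]
This says that the distribution $V=T-2T\varphi-\Phi'$ satisfies $V'=\Omega$. So $V$ is a function of bounded variation. Then $\Phi'$ is a measure, and $\Phi$ is also a function of bounded variation.

\textbf{Step 3.} Differentiating $T\cdot\Phi=0$ gives $T\cdot\Phi'=-k\cdot\Phi$. Therefore
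\begin{equation}\label{phi}
2\varphi=1-V\cdot T+k\cdot\Phi .
\end{equation}
Thus $\varphi$ is a bounded function, and $\Phi$ is Lipschitz. By (\ref{sym}),
\[
\int V\cdot T=-\int\gamma\cdot d\Omega=\mu(S)=L-\int\varphi .
\]
Integrating (\ref{phi}) now yields $\int\varphi=\int k\cdot\Phi$. Since $|\Phi|\le\varphi$ and $|k|\le1$, we conclude that $\Phi=\varphi k$ and $\varphi=|\Phi|$ almost everywhere. In particular $\varphi$ has a Lipschitz representative, and (\ref{phi}) becomes $V\cdot T=1-\varphi$.
\end{proof}

We fix such $\mu$ and $\varphi$. On the open set $U$, the curve is $C^2$ and $k=\Phi/\varphi$ is a locally Lipschitz unit vector. Almost everywhere on $U$, the vector $k'+T$ is normal to $T$ and $k$. Its length $\tau$ is the absolute torsion, and
\begin{equation}\label{frame}
|k'|^2=1+\tau^2,\qquad V=(1-\varphi)T-\varphi'k-\varphi(k'+T).
\end{equation}
If $\tau=0$ almost everywhere on an interval in $U$, then $T''=-T$ there, and $\gamma$ follows a unit circle. Outside $U$ we put $\tau=0$. Since $\varphi$ and $\Phi$ vanish outside $U$,
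\begin{equation}\label{off}
\varphi'=0,\quad\Phi'=0,\quad V=T\qquad\text{almost everywhere on }M-U .
\end{equation}

\begin{proposition}\label{scalar}
There are finite measures $\nu$ and $\alpha$ on $M$, with $\nu\ge\varphi\tau^2\,ds$ and $|\alpha|\le m$, such that
\begin{equation}\label{ode}
\varphi''+\varphi=|k|^2+\nu-\alpha
\end{equation}
as distributions, and
\begin{equation}\label{key}
\int(1-|k|^2)\ \ge\ \tfrac12\mu(S_1)+\nu(M).
\end{equation}
\end{proposition}

\begin{proof}
The field $k_h$ is of class $C^{1,1}$. Define, almost everywhere,
\begin{align*}
e_h&=-T\cdot k_h'=h^{-2}\sum\nolimits_\pm\big(1-T(s)\cdot T(s\pm h)\big),\\
g_h&=-\Phi\cdot k_h''=\varphi(s)\,h^{-2}\sum\nolimits_\pm\big(1-k(s)\cdot k(s\pm h)\big).
\end{align*}
Then $0\le e_h\le1$ and $g_h\ge0$. As $h\to0$, we have $e_h\to|k|^2$ and $g_h\to\varphi(1+\tau^2)$ almost everywhere.

By Proposition \ref{balance}, every $\xi\in C^{1,1}$ satisfies
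\[
\int\big((1-2\varphi)T\cdot\xi'+\Phi\cdot\xi''\big)=-\int\xi\cdot d\Omega .
\]
Take $\xi=\psi k_h$ with a smooth function $\psi$, and integrate the term $2\psi'\Phi\cdot k_h'$ by parts:
\begin{equation}\label{test}
\begin{split}
\int\psi g_h={}&\int\psi k_h\cdot d\Omega+\int(1-2\varphi)(\psi'\,T\cdot k_h-\psi e_h)\\
&-\int(\psi''\Phi+2\psi'\Phi')\cdot k_h .
\end{split}
\end{equation}
The choice $\psi=1$ shows that $\int g_h$ is bounded. Along a sequence $h\to0$, the measures $g_h\,ds$ and $k_h\cdot\Omega$ therefore have weak limits, which we write as $\varphi\,ds+\nu$ and $\alpha$. Clearly $|\alpha|\le m$, and Fatou's lemma gives $\nu\ge\varphi\tau^2ds$.

Almost everywhere we have $T\cdot k=0$, $\varphi|k|^2=\Phi\cdot k=\varphi$ and $\Phi'\cdot k=\varphi'$, where (\ref{off}) is used outside $U$. By dominated convergence, the last two terms of (\ref{test}) tend to $\int\psi(2\varphi-|k|^2)$ and to $-\int(\psi''\varphi+2\psi'\varphi')=\int\psi''\varphi$. This proves (\ref{ode}).

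By (\ref{sym}), $\alpha(M)$ is the limit of $\frac12\int_Su\cdot(k_h(s)-k_h(t))\,d\mu$. The integrand is at most $2$ on $S$, and its upper limit is at most $1$ on $S_1$ by Lemma \ref{half}(b). Hence $\alpha(M)\le\mu(S_0)+\frac12\mu(S_1)$, by Fatou's lemma again. Integrating (\ref{ode}) and using $\int\varphi=L-\mu(S)$, we obtain
\[
\int(1-|k|^2)=\mu(S)-\alpha(M)+\nu(M)\ge\tfrac12\mu(S_1)+\nu(M).\qedhere
\]
\end{proof}

The next proposition provides the case of equality.

\begin{proposition}\label{example}
Let $q\ge3$. The $q$ circles of radius $\sqrt2$ centered at the origin in the factors of $\R^{2q}=\R^2\times\dots\times\R^2$ form a relatively extremal link of thickness $1$.
\end{proposition}

\begin{proof}
Points on different circles are at distance $2$, so the thickness is $1$ by the Thickness Formula. Consider a $C^1$-close link. After a dilation close to the identity, the least distance between different components is $2$. Its thickness is then at most $1$, and it suffices to prove that its length is at least $2\pi q\sqrt2$.

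Parametrize the $j$-th component over $\R/2\pi\mathbf{Z}$, with constant speed $r_j$, as
\[
c_j+y_j(\theta),\qquad y_j=x_j+z_j,\qquad x_j=a_j\cos\theta+b_j\sin\theta,
\]
where $c_j$ is constant and $z_j$ contains the Fourier modes of order at least $2$. The numbers $\rho_j=r_j-\sqrt2$ and $|c_j|$ are small, and the vectors $a_j/\sqrt2,\ b_j/\sqrt2$ are close to an orthonormal basis of $\R^{2q}$. We have to show that $\sum\rho_j\ge0$.

Let $\langle\cdot\rangle$ be the mean over $\theta$, and let $p=\cos(\theta-\theta_0)$. We omit the index $j$ for a moment. Since $px+p'x'$ is constant, integration by parts gives $\langle p\,x'\cdot z'\rangle=2\langle p\,x\cdot z\rangle$. The functions $|x|^2$ and $|x'|^2$ have only even modes, and $|y'|$ is constant. Hence $0=\langle p|y'|^2\rangle=4\langle p\,x\cdot z\rangle+\langle p|z'|^2\rangle$, and so
\[
\langle p|y|^2\rangle=\big\langle p\,(|z|^2-\tfrac12|z'|^2)\big\rangle,\qquad
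\langle|y|^2\rangle=r^2-\langle|z'|^2\rangle+\langle|z|^2\rangle .
\]
As $\langle|z'|^2\rangle\ge4\langle|z|^2\rangle$, both $\langle|y|^2\rangle$ and $\langle(1+p)|y|^2\rangle$ are at most $r^2$.

For $i\neq j$, average $|c_i+y_i(\theta)-c_j-y_j(\theta')|^2\ge4$ over $\theta$ and $\theta'$ with the weight $1+p(\theta)$. This gives
\[
4\le r_i^2+r_j^2+|c_i-c_j|^2+(c_i-c_j)\cdot(a_i\cos\theta_0+b_i\sin\theta_0).
\]
Let $-e_{ij}\le0$ be the minimum of the last term over $\theta_0$, and let $\eta$ be the largest of all $e_{ij}$ and $|\rho_j|$. The vector $c_i-c_j=(c_l-c_j)-(c_l-c_i)$ has inner products at most $2\eta$ in absolute value with every $a_l$ and $b_l$. So $|c_i-c_j|=O(\eta)$, and
\[
0\le e_{ij}\le2\sqrt2\,(\rho_i+\rho_j)+O(\eta^2).
\]
Suppose that $\sum\rho_j<0$. The numbers $\rho_i+\rho_j$, $i\ne j$, are bounded below by $-O(\eta^2)$ and have negative sum. Hence all of them are $O(\eta^2)$, and so are the $e_{ij}$. For distinct $i,j,l$ we have $2\rho_i=(\rho_i+\rho_j)+(\rho_i+\rho_l)-(\rho_j+\rho_l)$, so that also $\rho_i=O(\eta^2)$. Thus $0<\eta=O(\eta^2)$, which is impossible in a sufficiently small neighborhood.
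\end{proof}

\subsection{Proof of Theorem \ref{t1}}

\begin{proof}
Part (b) is Proposition \ref{example}. For (a), note that $A$ is disjoint from $U$ and from the round components. By (\ref{off}), the function $V-T$ of bounded variation vanishes almost everywhere on $A$. Hence so does its pointwise derivative. In other words, the absolutely continuous part of $\Omega$ has density $k$ on $A$. Let $A'\subset A$ be a Borel subset of full measure which carries none of the singular part of $\Omega$. By Lemma \ref{half}(a) and (\ref{key}),
\begin{align*}
\int_A|k|^2&=\int_{A'}k\cdot d\Omega=\int_{\{(s,t)\in S_1:\ s\in A'\}}u\cdot k(s)\,d\mu\\
&\le\tfrac12\mu(S_1)\le\int(1-|k|^2)=|A|-\int_A|k|^2 .
\end{align*}
This is the asserted inequality when $|A|>0$.

If $|A|=0$, then (\ref{key}) gives $\mu(S_1)=0$ and $\nu=0$. Suppose that some component is not round. On it $m=0$, so (\ref{ode}) reads $\varphi''+\varphi=1$. Thus $\varphi=1+\rho\cos(s-s_0)$ for some $\rho\ge0$ and $s_0$, and $\varphi$ is positive on an interval of length greater than $\pi$. On that interval $\tau=0$, because $\nu=0$. So $\gamma$ follows a unit circle there, which contradicts Lemma \ref{chord}(c).
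\end{proof}

\section{Contact Points of Relatively Extremal Links in $\R^n$}

In the next two propositions, $I$ is an open interval of the arclength parameter of one component, and $I$ contains no point of $I_c$. Hence $V$ is constant on $I$. In Proposition \ref{types} we allow $I=\R$, with $\gamma$ periodic.

\begin{proposition}\label{types}
One of the following holds.

i. $\gamma|I$ is a CLC curve. Its circular parts are the components of $U\cap I$, and they have length at most $\pi$.

ii. $I\subset U$, and $\gamma|I$ is an analytic curve in a three-dimensional affine subspace. Moreover, $\varphi$ is analytic on $I$, and for a constant $w>0$,
\begin{equation}\label{helix}
\varphi^2\tau=w,\qquad\varphi''+\varphi=1+\varphi\tau^2 .
\end{equation}
\end{proposition}

\begin{proof}
The Lipschitz trivector $W=T\wedge\Phi\wedge V$ is constant on $I$, because $k\wedge\Phi=0$ and $\Phi'=(1-2\varphi)T-V$. By (\ref{frame}), $|W|=\varphi^2\tau$ almost everywhere.

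\textbf{Case 1.} $W=0$. Each component of $U\cap I$ is then an arc of a unit circle. Its length is at most $\pi$, since otherwise it would contain a contact pair. On it, $\varphi=1-V\cdot T$ has the form $1+\rho\cos(s-s_0)$. The maximal intervals on which such a function is positive are longer than $\pi$, so $\varphi$ cannot vanish at both ends of the arc. Therefore each component of $U\cap I$ shares an end with $I$. The remainder $I-U$ is connected or empty, and $T=V$ almost everywhere on it by (\ref{off}). This is (i).

\textbf{Case 2.} $W\ne0$. Then $\Phi$ has no zeros in $I$, and $(T,\Phi)$ solves the analytic system $T'=\Phi/|\Phi|$, $\Phi'=(1-2|\Phi|)T-V$. The vector $T$ stays in the three-dimensional space determined by $W$. Write $k'=-T+\tau B$ with $|B|=1$. Then $B'=-\tau k$, and
\begin{equation}\label{V}
V=(1-\varphi)T-\varphi'k-\varphi\tau B .
\end{equation}
The $k$-component of $V'=0$ is the second equation of (\ref{helix}).
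\end{proof}

\begin{proposition}\label{second}
If $I$ is an embedded open arc of $M$ and case (ii) of Proposition \ref{types} holds, then $|I|<5\pi$.
\end{proposition}

\begin{proof}
\textbf{Step 1: variations of curvature $1$.} For $f\in C_c^\infty(I)$ small in $C^1$, let
\[
T_f=T\cos f+B\sin f,\qquad v_f=|T_f'|=\sqrt{(\cos f-\tau\sin f)^2+f'^2},
\]
\[
\Lambda(f)=\int_I(v_f-1),\qquad X(f)=\int_I(v_fT_f-T)\in\R^3 .
\]
A curve with velocity $v_fT_f$ has curvature $1$. If $X(f)=0$, then replacing $\gamma'$ by $v_fT_f$ on $I$ produces a link $K_f$ of length $L+\Lambda(f)$ and curvature at most $1$.

Fix a compact interval $J\subset I$, and consider only $f$ supported in its interior. Then $K_f$ agrees with $K$ outside $J$. As in [D2, Proposition 7], we have $MDC(K_f)\ge2$ for small $f$. Indeed, otherwise there are $f_j\to0$ and double critical pairs of $K_{f_j}$ with chords shorter than $2$. By Lemma \ref{chord}(a), a subsequence converges to a contact pair of $K$, whose points lie outside $J$. The pairs are then eventually double critical pairs of $K$ with the same chords, which is impossible. Relative extremality now gives $\Lambda(f)\ge0$ for all small $f$ with $X(f)=0$.

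\textbf{Step 2: the second variation.} The differential of $X$ at $0$ is
\[
X'(f)=\int_Jf\,(B-\tau T).
\]
It maps onto $\R^3$. To see this, suppose that $e\in\R^3$ satisfies $e\cdot B=\tau p$ on $J$, where $p=e\cdot T$. Then $p'=e\cdot k$, and differentiation gives $2\tau p'+\tau'p=0$. By (\ref{helix}), $p=a\varphi$ for a constant $a$. Hence $e=a(\varphi T+\varphi'k+\varphi\tau B)=a(T-V)$. Since $T$ is not constant, $e=0$.

By (\ref{V}), up to terms of third order in $f$ and $f'$,
\[
v_f=1-\tau f+\tfrac12(f'^2-f^2),\qquad1-V\cdot T_f=\varphi+\varphi\tau f+\tfrac12(1-\varphi)f^2 .
\]
Multiplying these gives $\Lambda(f)-V\cdot X(f)=\frac12Q(f)+O(\|f\|_{C^1}^3)$, where
\[
Q(f)=\int_J(\varphi f'^2+Gf^2),\qquad G=1-2\varphi-2\varphi\tau^2 .
\]
If $X'(f)=0$, the implicit function theorem provides $f_\varepsilon=\varepsilon f+O(\varepsilon^2)$ with $X(f_\varepsilon)=0$, the correction being taken in a fixed three-dimensional space of test functions. By Step 1, $Q(f)\ge0$. By density and the surjectivity of $X'$, we have $Q\ge0$ on the kernel of $X'$ in the Sobolev space $H_0^1(J)$.

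\textbf{Step 3: a Jacobi field.} There is a function $y\not\equiv0$ on $I$ with
\begin{equation}\label{jacobi}
(\varphi y')'=Gy\qquad\text{and}\qquad y''+(1+3\tau^2)y=0 .
\end{equation}
If $\varphi$ is not constant, take $y=\varphi'$. The two equations are then the derivatives of $\varphi\varphi''=\varphi-\varphi^2+w^2\varphi^{-2}$ and $\varphi''+\varphi=1+w^2\varphi^{-3}$. If $\varphi$ is constant, then so is $\tau$, and $G=-\varphi(1+3\tau^2)$ by (\ref{helix}). In this case take $y=\sin(s\sqrt{1+3\tau^2})$.

Since $\varphi$ is bounded, $\tau$ has a positive lower bound on $I$. By Sturm comparison, $y$ has a zero in every open subinterval of length $\pi$. Suppose that $|I|\ge5\pi$. Choose $J$ with five consecutive zeros $s_0<\dots<s_4$ of $y$ in its interior. For $1\le j\le4$, let $y_j$ equal $y$ on $[s_{j-1},s_j]$ and $0$ elsewhere. By (\ref{jacobi}), $Q$ vanishes on the four-dimensional span of the $y_j$. This span contains some $f\ne0$ with $X'(f)=0$.

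This $f$ minimizes $Q$ on the kernel of $X'$. Hence it is a weak solution of
\[
-(\varphi f')'+Gf=e\cdot(B-\tau T)
\]
on $J$ for some $e\in\R^3$, and so it is $C^1$. But the zeros of $y$ are simple, so $f$ has a corner at the left end of its support. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

\begin{proof}
Suppose that a component $M_0$ has no contact point, and apply Proposition \ref{types} with $I=\R$. In case (i) the component would be a straight line. In case (ii), integrating (\ref{helix}) over $M_0$ gives
\[
0<\int_{M_0}\varphi\tau^2=\int_{M_0}(\varphi-1)=-V\cdot\int_{M_0}T=0 .
\]
So every component has a contact point. The description of the arcs follows from Propositions \ref{types} and \ref{second}. Arcs of both types have total curvature less than $5\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

\begin{proof}
i. Suppose that $K$ is not round and that $\int(1-|k|^2)\le\varepsilon L$. We obtain a contradiction for small $\varepsilon$. All implied constants below are absolute.

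Here $S=S_1$. By (\ref{key}), the measure $\sigma=(1-|k|^2)\,ds+\nu+m$ has mass at most $3\varepsilon L$. Lift everything periodically to $\R$. By averaging over $a$, there is an interval $H=[a,a+4\pi]$ with $\sigma(H)\le12\pi\varepsilon$. By (\ref{ode}), $|\varphi''+\varphi-1|\le\sigma$ as measures. Variation of constants gives
\[
\varphi(s)=1+\rho\cos(s-s_0)+O(\varepsilon)\quad\text{on }H,
\]
where we may take $\rho\ge0$ and $s_0\in[a+\pi,a+3\pi]$. Since $\varphi(s_0+\pi)\ge0$, we have $\rho\le1+O(\varepsilon)$. Therefore, on $J=[s_0-\frac{5\pi}6,s_0+\frac{5\pi}6]$,
\[
\varphi\ge1-\tfrac{\sqrt3}2-O(\varepsilon)>\tfrac1{10},\qquad\text{and}\qquad\int_J\tau^2\le10\,\nu(H)=O(\varepsilon).
\]
The center of curvature $z=\gamma+k$ has speed $\tau$ on $J$, so it varies by $O(\sqrt\varepsilon)$ there. Solving $\gamma''+\gamma=z$, we get
\[
\gamma(s_0+r)=z(s_0)-k(s_0)\cos r+T(s_0)\sin r+O(\sqrt\varepsilon),\qquad|r|\le\tfrac{5\pi}6 .
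\]
Since $L\ge2\pi$, the interval $J$ is an embedded arc of $M$. It is longer than $\pi$, and its chord has length $1+O(\sqrt\varepsilon)$. By Lemma \ref{chord}(b), the complementary arc has length at most $\frac\pi3+O(\sqrt\varepsilon)$. Consequently
\[
|\gamma(t)-z(s)|\le1+\tfrac\pi6+O(\sqrt\varepsilon)<\sqrt3\qquad\text{for all }s\in J,\ t\in M .
\]
By Theorem \ref{t2} there is a contact pair $(s,t)$. As $d(s,t)\ge\pi$, one of its points, say $s$, lies in $J$. Lemma \ref{half}(a) gives
\[
|\gamma(t)-z(s)|^2=|2u-k(s)|^2=5-4\,u\cdot k(s)\ge3,
\]
a contradiction. This proves (i), with some $c<1$.

ii. Every point of a round circle is a contact point, so assume that $K$ is not round. If $K$ contains no line segment, then $|k|=1$ outside $I_c$ by Theorem \ref{t2}. Hence $|I_c|\ge\int(1-|k|^2)\ge cL$ by (i).

iii. We may assume that the number $N\ge2$ of contact points is finite. They divide $K$ into $N$ arcs. By Propositions \ref{types} and \ref{second}, $|\overline U|\le5\pi N$. Let $e$ be a unit vector and let $x=e\cdot\gamma$. We claim that the interval $x(M)$ is contained in the closed set
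\[
E=x(\overline U)\cup\bigcup_{s\in I_c}[x(s)-1,x(s)+1].
\]
Otherwise there is a smooth nonconstant $\psi:\R\to\R$ with $\psi'\ge0$ supported in $x(M)-E$. Put $\xi=\psi(x)e$. For $(s,t)\in S$, the interval between $x(s)$ and $x(t)$ lies in $E$, so $\xi(s)=\xi(t)$. Also $\xi'=0$ on $U$. By (\ref{sym}) and (\ref{off}),
\[
0=-\int\xi\cdot d\Omega=\int V\cdot\xi'=\int\psi'(x)\,x'^2 .
\]
Thus $\psi\circ x$ is constant, contrary to the choice of $\psi$.

The claim shows that $K$ has diameter at most $(5\pi+2)N$. By Theorem \ref{t2}, each of the $N$ arcs has length at most $2\pi+(5\pi+2)N\le(6\pi+2)N$. Hence $L\le(6\pi+2)N^2<21N^2$.
\end{proof}

\section{References}

\noindent[CFKS]\quad J. Cantarella, J. H. G. Fu, R. B. Kusner and J. M. Sullivan, \textit{Ropelength criticality}, Geom. Topol. \textbf{18} (2014) 1973--2043.

\noindent[CKS]\quad J. Cantarella, R. B. Kusner and J. M. Sullivan, \textit{On the minimum ropelength of knots and links}, Invent. Math. \textbf{150} (2002) 257--286.

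\noindent[D1]\quad O. C. Durumeric, \textit{Thickness formula and $C^1$-compactness of $C^{1,1}$ Riemannian submanifolds}, preprint, 2002.

\noindent[D2]\quad O. C. Durumeric, \textit{Local structure of ideal shapes of knots}, arXiv:math/0204063, 2002.

\noindent[D3]\quad O. C. Durumeric, \textit{Local structure of ideal knots, II: constant curvature case}, J. Knot Theory Ramifications \textbf{18} (2009) 1525--1537; numbering as in arXiv:0706.1037.

\noindent[GM]\quad O. Gonzalez and J. H. Maddocks, \textit{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA \textbf{96} (1999) 4769--4773.

\noindent[LSDR]\quad R. A. Litherland, J. Simon, O. Durumeric and E. Rawdon, \textit{Thickness of knots}, Topology Appl. \textbf{91} (1999) 233--244.

\noindent[Mo]\quad R. Moser, \textit{Structure and classification results for the $\infty$-elastica problem}, arXiv:1908.01569.

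\noindent[SM]\quad F. Schuricht and H. von der Mosel, \textit{Characterization of ideal knots}, Calc. Var. Partial Differential Equations \textbf{19} (2004) 281--305.

\noindent[Su]\quad H. J. Sussmann, \textit{Shortest 3-dimensional paths with a prescribed curvature bound}, Proc. 34th IEEE Conference on Decision and Control (1995) 3306--3312.

\end{document}
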